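\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\si}{\Sigma}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Min-max horizons and the null energy condition]{Min-max horizons and the null energy condition in all dimensions}
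\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every unstable horizon of a complete sub-static system has index one, realizes the Almgren--Pitts width of the union of the two regions that it bounds, and has least area among the minimal hypersurfaces of this union. This extends a theorem of Cruz, Lima and de Sousa on three-dimensional electrostatic systems. There is no restriction on the dimension and no compactness assumption, and the field equations are replaced by the null energy condition. The result also applies to rotating space-times, including all Kerr--Newman--de Sitter black holes. Finally, we show that a bifurcate Killing horizon in a globally hyperbolic space-time obeying the null energy condition has symmetrized index at most one.
\end{abstract}

\maketitle

\section{Introduction}

Black hole horizons are the basic examples of stable minimal surfaces in General Relativity. Cruz, Lima and de Sousa \cite{CLS} discovered that cosmological horizons play a similar role for minimal surfaces of index one. They considered an unstable horizon in a three-dimensional static solution of the Einstein--Maxwell equations with positive scalar curvature. Assuming that the two regions adjacent to it are compact, and that their other boundary components are strictly stable, they proved that the horizon solves a min-max problem among sweepouts by spheres, and hence has index one \cite[Theorem B]{CLS}.

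The purpose of this paper is to show that this phenomenon depends only on completeness and on the null energy condition.

A space-time satisfies the \emph{null energy condition} (NEC) if its Ricci curvature is non-negative on null vectors. For a static metric $-V^2dt^2+g$ this amounts to
\begin{equation}\label{sub}
\Ric_V:=\Ric_g-\frac{\hess_gV}{V}+\frac{\Delta_gV}{V}\,g\ \geq\ 0 .
\end{equation}

\begin{definition}
A sub-static system $(M^n,g,V)$, $n\geq3$, consists of a connected Riemannian manifold without boundary and a function $V\in C^\infty(M)$, having $0$ as a regular value, such that \eqref{sub} holds on $\{V\neq0\}$. It is complete if $g$ is complete. The components of $V^{-1}(0)$ are its horizons, and the components of $\{V\neq0\}$ are its regions.
\end{definition}

The electrostatic systems of \cite{CLS} are sub-static, with $\Ric_V=2(|E|^2g-E^\flat\otimes E^\flat)$. Horizons are totally geodesic (Lemma \ref{basic}), and each of them bounds exactly two regions. We assume neither the horizons nor the regions to be compact, and we write $|\cdot|$ for the $(n-1)$-dimensional measure. Our first result concerns a single region.

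\begin{thmA}
Let $\Omega$ be a region of a complete sub-static system, and suppose that $\partial\Omega$ has an unstable component $\si$. Then $|\partial\Omega|<\infty$, and:
\begin{enumerate}
\item Every unstable domain $D\subset\partial\Omega$ satisfies $|D|>\frac12|\partial\Omega|$, and $\partial\Omega$ has index one.
\item Every compact component of $\partial\Omega\setminus\si$ is strictly stable. If $\si$ is compact and $\si\neq\partial\Omega$, then $\si$ is non-degenerate.
\item Every non-zero stationary integral $(n-1)$-varifold in $\Omega$ has mass at least $\frac12|\partial\Omega|$.
\end{enumerate}
\end{thmA}

The round hemisphere shows that the constant $\frac12$ is sharp in both places. It was left open in \cite{CLS} whether a degenerate stable horizon and an unstable one can bound the same compact region, which is the situation of \cite[Theorem C]{CLS}. By item (2) this never happens.

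For compact three-dimensional electrostatic regions, Rocha de Farias \cite{RF} recently proved that an unstable horizon has index one, with no hypothesis on the other horizons. He also proved that a union of whole horizons carrying at most half of the total area is minimizing in its homology class. Corollary \ref{trace} below gives the analogous property, in our setting, for subsets of $\partial\Omega$ which need not be unions of horizons. This leads to our main result (see Theorem \ref{minmax} for a more precise version).

\begin{thmB}
Let $\si$ be an unstable horizon of a complete sub-static system $(M^n,g,V)$, and let $\Omega_1,\Omega_2$ be the regions that it bounds. Then $\si$ has index one, and it solves the one-parameter Almgren--Pitts min-max problem in $\Omega_\si=\Omega_1\cup\si\cup\Omega_2$. That is,
$$W(\Omega_\si)=|\si|,$$
and $\si$ is the only slice of largest area of an optimal sweepout.
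\end{thmB}

The slices of the competing sweepouts are now arbitrary, instead of spheres. (That this should be possible under the hypotheses of \cite{CLS} is indicated in a remark left as a comment in the source file of that paper.) Completeness cannot be dropped, since inner Reissner--Nordstr\"om horizons have arbitrarily large index (Section \ref{models}). We can also compare $\si$ with all other minimal hypersurfaces, whatever their topology or singularities.

\begin{thmC}
Under the assumptions of Theorem B, let $\Gamma_i=\partial\Omega_i\setminus\si$. Every stationary integral $(n-1)$-varifold in $\Omega_\si$ whose support is not contained in $\si$ has mass at least
$$|\si|+\tfrac12\bigl(|\Gamma_1|+|\Gamma_2|\bigr).$$
Thus $\si$ is a minimal hypersurface of least area in $\Omega_\si$, and it is the only one if $\Gamma_1\cup\Gamma_2\neq\emptyset$.
\end{thmC}

Condition \eqref{sub} is not confined to static space-times. We call a stationary metric
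\begin{equation}\label{circ}
\mathfrak g=-V^2dt^2+g_{ij}(dx^i+Y^idt)(dx^j+Y^jdt)
\end{equation}
\emph{circular} if $Y=\sum_a\omega^a\eta_a$, where the $\eta_a$ are commuting Killing fields of $g$ which annihilate $V$ and all the functions $\omega^b$. This is the usual form of a rotating black hole.

\begin{thmD}
If a circular metric \eqref{circ} satisfies the NEC, then $(g,V)$ satisfies \eqref{sub}. Moreover, the conclusions of Theorems A, B and C hold for the cosmological horizon in the Boyer--Lindquist slice of every Kerr--Newman--de Sitter black hole, for all admissible values of rotation and charge, including the extremal ones.
\end{thmD}

The index of these horizons was studied by Pinheiro \cite{Pi}, for small rotation, by perturbation theory. The operator used there is the \emph{symmetrized stability operator} of Galloway and Schoen \cite{GS}, whose index is at most the Morse index (Remark \ref{slices}). In particular, the parameters for which \cite{Pi} finds index at least two do not describe a black hole inside a cosmological horizon. For this operator we need neither staticity nor circularity.

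\begin{thmE}
Let $(\mathcal M^{n+1},\mathfrak g)$ be a globally hyperbolic space-time satisfying the NEC, and let $\si$ be a connected two-sided embedded hypersurface of a spacelike Cauchy hypersurface. If a non-trivial complete Killing field vanishes on $\si$, then the symmetrized stability operator of $\si$ has index at most one.
\end{thmE}

This is the setting of bifurcate Killing horizons of Kay and Wald \cite{KW}. In this generality we prove only the index bound. A min-max statement would require a preferred slice (Remark \ref{slices}).

We now describe the proofs. The basic tool is the normal flow with speed $V$, that is, the equidistant flow of the optical metric $V^{-2}g$. It was used by Galloway \cite{G1}, Brendle \cite{Br} and Ambrozio \cite{A}, and in \cite{CLS,RF}. In \cite{CLS} it is applied to smooth area-minimizing surfaces, which are then classified by means of the field equations. Here we follow the flow through its singularities for infinite time. The fronts do not gain area and eventually cover the horizons, so the area of the horizons is bounded by that of the initial front.

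Starting from a perturbed unstable domain, this gives Theorem A(1) and the optimal sweepout. Starting from the two sides of a stationary varifold, it gives Theorem A(3), from which we deduce a sharp trace inequality and the lower bound for the width. No existence or regularity theorem of min-max theory is needed. An argument in the spirit of Penrose \cite{Pe} shows that the optical metric is automatically complete. Theorems A(2), C and E use variants of Frankel's argument \cite{Fr}.

Sub-static manifolds have been studied in \cite{Br,WWZ,LX}, and their comparison geometry was developed by Borghini and Fogagnolo \cite{BF}. Even in three-dimensional vacuum there are compact regions with many horizons \cite{Mc}, so Theorem B is not a statement about a short list of models.

The relation between the width and minimal hypersurfaces of least area is studied in \cite{MN,MR,Zh}. Sweepouts by level sets of a distance function were used by Zhou \cite{Zh} in positive Ricci curvature. Our estimate for varifolds is of Heintze--Karcher type \cite{HK}; under a lower Ricci bound, a tube estimate for stationary varifolds was proved by Ding \cite{Di}. For embedded two-sided hypersurfaces of the round hemisphere, an argument for a bound like Theorem A(3) is sketched by Naff and Zhu \cite{NZ}.

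Section \ref{systems} contains the first part of Theorem D and some general facts, and Section \ref{models} treats the models and completes the proof of Theorem D. Theorem A is proved in Section \ref{area}, Theorems B and C in Section \ref{MM}, and Theorem E in Section \ref{killing}. The Appendix contains a semicontinuity lemma.

\section{Sub-static systems}\label{systems}

\subsection{Static and circular space-times}

\begin{prop}\label{circular}
Let $\mathfrak g$ be a circular metric \eqref{circ}, with $V>0$, and let $u=V^{-1}(\partial_t-Y)$. For every unit vector $e$ tangent to a slice $\{t=\mathrm{const}\}$,
$$\Ric_V(e,e)\geq\tfrac12\Ric_{\mathfrak g}(u+e,u+e)+\tfrac12\Ric_{\mathfrak g}(u-e,u-e).$$
\end{prop}

\begin{proof}
The slices have unit normal $u$ and second fundamental form $k=\frac1{2V}\mathcal L_Yg$. Nothing depends on $t$, so the evolution equations of the foliation (see \cite{Go}) read, on vectors tangent to the slices,
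\begin{align*}
-\mathcal L_Yk&=-\hess_gV+V\bigl(\Ric_g+(\tr k)k-2\,k\circ k-\Ric_{\mathfrak g}\bigr),\\
-Y(\tr k)&=-\Delta_gV+V\bigl(|k|^2+\Ric_{\mathfrak g}(u,u)\bigr).
\end{align*}
Consider the endomorphism $Bv=\frac1{2V}\sum_ad\omega^a(v)\,\eta_a$. Then $k=B+B^*$, and $B^2=0$ because $\eta_a(\omega^b)=0$. Hence
$$\tr k=0,\qquad |k|^2=2|B|^2,\qquad (k\circ k)(e,e)=|Be|^2+|B^*e|^2 .$$
Since $\mathcal L_{\eta_a}k=0$, we also have
$$(\mathcal L_Yk)(e,e)=2\sum_ad\omega^a(e)\,k(\eta_a,e)=4Vk(Be,e)=4V|Be|^2.$$
Substituting, we obtain
$$\Ric_V(e,e)=\Ric_{\mathfrak g}(e,e)+\Ric_{\mathfrak g}(u,u)+2\bigl(|B|^2-|Be|^2\bigr)+2|B^*e|^2,$$
and the last two terms are non-negative.
\end{proof}

\subsection{General properties}

For a hypersurface with unit normal $\nu$ we put $A=\nabla\nu$ and $H=\tr A$. The side into which $\nu$ points is \emph{in front of} the hypersurface, and the other side is \emph{behind} it.

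The Jacobi operator of a two-sided minimal hypersurface is $L=\Delta+|A|^2+\Ric_g(\nu,\nu)$, and $\lambda$ is an eigenvalue if $L\phi+\lambda\phi=0$ for some $\phi\neq0$. The index is the supremum of the dimensions of the spaces of compactly supported functions on which $\mathcal B(f)=-\int fLf$ is negative definite. A \emph{domain} of the hypersurface is a compact connected submanifold of codimension zero, with smooth and possibly empty boundary. It is \emph{unstable} if its first Dirichlet eigenvalue is negative. By approximation, an open set $O$ contains an unstable domain as soon as $\mathcal B$ takes a negative value on $H^1_0(O)$. We use the same terms for any operator of the form $\Delta+q$.

\begin{lemma}\label{nodal}
If an operator $\Delta+q$ on a connected manifold has index at least two, then there are two disjoint unstable domains.
\end{lemma}

\begin{proof}
The second Dirichlet eigenvalue of a large domain is negative. A corresponding eigenfunction $\psi$ changes sign, and $\mathcal B$ is negative on its positive and negative parts. So each of the sets $\{\pm\psi>0\}$ contains an unstable domain.
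\end{proof}

\begin{lemma}\label{basic}
The horizons of a sub-static system are totally geodesic.
\end{lemma}

\begin{proof}
The smooth tensor $V\Ric_g-\hess_gV+(\Delta_gV)g$ is non-negative on one side of a horizon and non-positive on the other, so it vanishes on the horizon. Taking the trace gives $\Delta_gV=0$ there, and then $\hess_gV=0$.
\end{proof}

In the rest of this section and in Section \ref{area}, $\Omega$ is a region of a complete system. Changing the sign of $V$ if necessary, we assume $V>0$ in $\Omega$. For $x\in\partial\Omega$ we write $x_s=\exp_x(s\nu)$, where $\nu$ is the inner unit normal.

The \emph{optical metric} of $\Omega$ is $\tg=V^{-2}g$, and a \emph{ray} is a unit speed geodesic segment of $\tg$. All quantities refer to $g$ unless they are called optical or carry a tilde. Since $|d\log V|_{\tg}=|\nabla V|$, each compact set $C\subset\overline\Omega$ has a constant $b$ such that every curve $\gamma\subset C\cap\Omega$ of optical length at most $\tau$ satisfies
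\begin{equation}\label{harnack}
\sup_\gamma V\leq e^{b\tau}\inf_\gamma V,\qquad \mathrm{length}_g(\gamma)\leq\tau e^{b\tau}\inf_\gamma V .
\end{equation}

The next lemma is Raychaudhuri's inequality; compare \cite{Br,BF}.

\begin{lemma}\label{focus}
Let $\gamma:[0,r]\to\Omega$ be a ray which leaves a hypersurface $S$ orthogonally and contains no focal point of $S$. Let $S_t$ be the optically parallel hypersurfaces near $\gamma(t)$, oriented by $\gamma'$. Let $\theta(t)$ be the value of $H/V$ for $S_t$ at $\gamma(t)$, and let $J(t)$ be the Jacobian of $S\to S_t$ at $\gamma(0)$. If $\theta(0)\leq0$, then $\theta\leq\theta(0)$ and $J\leq1$. If $\theta(0)\leq-c<0$, then also
$$\int_0^rV(\gamma(t))^2\,dt\leq\frac{n-1}{c}.$$
\end{lemma}

\begin{proof}
The hypersurfaces move with velocity $V\nu$. Hence $\partial_tV=V\partial_\nu V$, $J'=V^2\theta J$, and
$$\partial_tH=-\Delta_{S_t}V-\bigl(|A|^2+\Ric_g(\nu,\nu)\bigr)V.$$
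Using $\Delta_{S_t}V=\Delta_gV-\hess_gV(\nu,\nu)-H\partial_\nu V$, we get
$$\theta'=-|A|^2-\Ric_V(\nu,\nu)\leq-\frac{V^2\theta^2}{n-1}.$$
This gives the first assertion. For the second, integrate $(1/\theta)'\geq V^2/(n-1)$.
\end{proof}

We avoid focal points at the end of a ray by a version of Calabi's trick \cite{Ca}.

\begin{lemma}\label{calabi}
Let the ray $\gamma:[0,r]\to\Omega$ be an optically shortest curve from a hypersurface $S$ to $\gamma(r)$. Let $S'$ be tangent to $S$ at $\gamma(0)$, with strictly larger second fundamental form there for the orientation given by $\gamma'(0)$. Then $S'$ has no focal point on $\gamma([0,r])$.
\end{lemma}

\begin{proof}
The hypothesis on $S'$ is conformally invariant, so we work with $\tg$. On normal fields $\zeta$ along $\gamma$ with $\zeta(r)=0$, the index form of $S$ is non-negative. The index form of $S'$ exceeds it by a positive definite form in $\zeta(0)$. If the index form of $S'$ vanishes on $\zeta$, then $\zeta(0)=0$ and $\zeta$ is an $S$-Jacobi field, so $\zeta'(0)=0$ and $\zeta\equiv0$. Thus this form is positive definite.
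\end{proof}

Finally, fronts which tend to infinity cover the horizons, in the following sense.

\begin{lemma}\label{cover}
Let $\rho$ be locally Lipschitz on $\Omega$, and let $F\subset\partial\Omega$ be a Borel set such that $\limsup_{s\to0}\rho(x_s)=\infty$ for all $x\in F$. Then
$$|F|\leq\liminf_{a\to\infty}\int_{\{a<\rho<a+1\}}|\nabla\rho| .$$
\end{lemma}

\begin{proof}
Fix a compact set $C\subset F$ and $\varepsilon>0$. For small $\delta$, the map $(x,s)\mapsto x_s$ is injective on $C\times(0,\delta]$ and has Jacobian at least $1-\varepsilon$. If $a>\max_{x\in C}\rho(x_\delta)$, then $\rho$ crosses the interval $(a,a+1)$ along each of the segments $s\mapsto x_s$. So the integral is at least $(1-\varepsilon)|C|$.
\end{proof}

\section{Standard models}\label{models}

\subsection{The Kerr--Newman--de Sitter solution}

Let $\Lambda,m>0$ and $a,Q\in\re$. Put
\begin{gather*}
\Delta_r=(r^2+a^2)\bigl(1-\tfrac\Lambda3r^2\bigr)-2mr+Q^2,\qquad \Delta_\vartheta=1+\tfrac\Lambda3a^2\cos^2\vartheta,\\
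\varrho^2=r^2+a^2\cos^2\vartheta,\qquad \Xi=1+\tfrac\Lambda3a^2 .
\end{gather*}
The parameters are \emph{admissible} if $\Delta_r$ has roots $0<r_+<r_c$ and is positive between them. The black hole is extremal if $r_+$ is a double root. For $r_+<r<r_c$, the metric
\begin{align*}
\mathfrak g={}&-\frac{\Delta_r}{\varrho^2}\Bigl(dt-\frac{a\sin^2\vartheta}{\Xi}d\varphi\Bigr)^2+\frac{\varrho^2}{\Delta_r}dr^2+\frac{\varrho^2}{\Delta_\vartheta}d\vartheta^2\\
&+\frac{\Delta_\vartheta\sin^2\vartheta}{\varrho^2}\Bigl(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Bigr)^2
\end{align*}
solves the Einstein--Maxwell equations, and so it satisfies the NEC.

\begin{proof}[Proof of Theorem D]
The first assertion follows from Proposition \ref{circular}. For the second, we show that the slice $\{t=0\}$ extends to a complete sub-static system in which $\{r=r_c\}$ is an unstable horizon.

The derivative $\Delta_r'$ is strictly concave for $r>0$, is non-negative at $r_+$, and vanishes somewhere in $(r_+,r_c)$. Hence $\Delta_r'(r_c)<0$. The inequality $\Delta_r'(r_+)\geq0$ also forces $\Lambda r_+^2<3$, so $\Delta_r(r_+)=0$ gives $2mr_+>Q^2$. Therefore
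$$\Pi:=\Delta_\vartheta(r^2+a^2)^2-\Delta_ra^2\sin^2\vartheta=\Xi\varrho^2(r^2+a^2)+(2mr-Q^2)a^2\sin^2\vartheta$$
is positive for $r\geq r_+$.

Let $r(s)$ solve $r''=\frac12\Delta_r'(r)$, $r(0)=r_c$, $r'(0)=0$. Then $(r')^2=\Delta_r$, and $r$ maps $\re$ into $[r_+,r_c]$. It is periodic if $r_+$ is a simple root, and otherwise it tends to $r_+$ as $|s|\to\infty$. On $M=\re\times\mathbb S^2$ define
$$g=\varrho^2\Bigl(ds^2+\frac{d\vartheta^2}{\Delta_\vartheta}\Bigr)+\frac{\Pi\sin^2\vartheta}{\Xi^2\varrho^2}\,d\varphi^2,\qquad V=-r'(s)\,\varrho\,\sqrt{\Delta_\vartheta/\Pi}.$$
The metric $g$ is smooth and complete. Since $r''\neq0$ wherever $r'=0$, zero is a regular value of $V$. Over each region, $\mathfrak g$ has the form \eqref{circ} with $Y=\omega(r,\vartheta)\partial_\varphi$. So $(M,g,V)$ is a complete sub-static system, by Proposition \ref{circular}.

The area of $\{s\}\times\mathbb S^2$ is $\frac{2\pi}{\Xi}\int_0^\pi\sqrt{\Pi/\Delta_\vartheta}\,\sin\vartheta\,d\vartheta$. At $r=r_c$ we have
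$$\partial_r\Pi=4r\Delta_\vartheta(r^2+a^2)-\Delta_r'\,a^2\sin^2\vartheta>0,$$
while $r'(0)=0$ and $r''(0)<0$. Hence the area has negative second derivative at $s=0$, and the horizon $\{s=0\}$ is unstable.
\end{proof}

In the extremal case the two regions have cylindrical ends. Non-compact regions thus occur already among the standard models.

\subsection{Sharpness}

In the de Sitter system, $M=\mathbb S^n$, $V=x_{n+1}$, and $\si$ is an equator. Every cap of $\si$ larger than a hemisphere is unstable. Any other equator has area $|\si|$, half of which lies in each region. So the constants in Theorem A are optimal, and uniqueness in Theorem C can fail when $\Gamma_1\cup\Gamma_2=\emptyset$.

Now take $\Lambda=a=0$ and $0<|Q|<m$, and let $r_\pm=m\pm\sqrt{m^2-Q^2}$. Doubling $\{0<r\leq r_-\}$ across the inner horizon gives an incomplete electrostatic system. The Jacobi operator of its horizon is $\Delta+Q^2r_-^{-4}-r_-^{-2}$, with eigenvalues $r_-^{-2}\bigl(j(j+1)+1-r_+/r_-\bigr)$, $j\geq0$. Its index tends to infinity as $Q\to0$.

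\section{Area and index of horizons}\label{area}

\subsection{The flow of an unstable domain}

Let $D\subset\partial\Omega$ be an unstable domain, with first Dirichlet eigenvalue $\lambda<0$ and eigenfunction $\phi\geq0$. Write $L=\Delta+q$ and put $f=\phi+\delta\phi^2$. For small $\delta>0$,
\begin{equation}\label{strict}
Lf=\phi\bigl(-\lambda-\delta(2\lambda+q)\phi\bigr)+2\delta|\nabla\phi|^2>0\quad\text{on all of }D,
\end{equation}
because $\nabla\phi\neq0$ on $\partial D$ by Hopf's lemma. The graphs $D_s=\{x_{sf(x)};\,x\in D\}$ have boundary $\partial D$, and $\partial_sH=-Lf$ at $s=0$. So, for any sufficiently small $\varepsilon>0$, we have $H<0$ on $D_s$ for $0<s\leq\varepsilon$, with the normal pointing away from $D$. In particular $|D_s|$ is strictly decreasing on $[0,\varepsilon]$.

We call the compact set $K=\bigcup_{0\leq s\leq\varepsilon}D_s$ a \emph{lens} over $D$, and $S=D_\varepsilon$ its \emph{top}. We have $K\cap\partial\Omega=D$, the boundary of $K\cap\Omega$ in $\Omega$ is the smooth hypersurface $S\cap\Omega$, and for some $c>0$,
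\begin{equation}\label{top}
|S|<|D|,\qquad H\leq-cV\ \text{ on }S .
\end{equation}
Let $\rho_K$ be the optical distance to $K\cap\Omega$.

\begin{prop}\label{lens}
In this situation:
\begin{enumerate}
\item[i)] $(\Omega,\tg)$ is complete.
\item[ii)] The set $\{\rho_K\leq\tau\}\cup D$ is compact for every $\tau\geq0$.
\item[iii)] $\int_{\{a<\rho_K<b\}}|\nabla\rho_K|\leq(b-a)|S|$ whenever $0\leq a<b$.
\item[iv)] Through each $p\in\Omega\setminus K$ there is a smooth oriented hypersurface $P$, with $H(p)\leq-\frac c2V(p)$, such that $\rho_K<\rho_K(p)$ at the points near $p$ which are strictly behind $P$.
\end{enumerate}
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{penrose}
\dist_g(p,K)^2\leq\frac{n-1}{c}\,\rho_K(p)\quad\text{for all }p\in\Omega .
\end{equation}
Otherwise there are $\tau>\rho_K(p)$ and $0<R<\dist_g(p,K)$ with $R^2>(n-1)\tau/c$. Let $\alpha$ be a curve of optical length less than $\tau$ from $K\cap\Omega$ to $p$. Choose a smooth function $\chi\geq1$ on $\overline\Omega$ such that $\chi=1$ near the compact set $\alpha\cup\{\dist_g(\cdot,K)\leq R\}$, and $\chi\geq V$ outside a larger compact set.

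The metric $\hat g=\chi^2\tg$ dominates both $\tg$ and a positive multiple of $g$. A curve of finite $\hat g$-length therefore stays in a compact subset of $\overline\Omega$, and by \eqref{harnack} in a compact subset of $\Omega$. So $\hat g$ is complete, and there is a $\hat g$-shortest curve from $K\cap\Omega$ to $p$, of length less than $\tau$. Consider its initial arc, up to the first point where $\dist_g(\cdot,K)=R$. This arc is a ray orthogonal to $S$. It has no focal point, because it is a proper initial arc of a shortest curve. By the Cauchy--Schwarz inequality and Lemma \ref{focus},
$$R^2\leq\Bigl(\int V\,dt\Bigr)^2\leq\tau\int V^2\,dt\leq\frac{(n-1)\tau}{c}.$$
This contradiction proves \eqref{penrose}.

By \eqref{penrose}, each set $\{\rho_K\leq\tau\}$ has compact closure in $\overline\Omega$. A curve of finite optical length stays in one of these sets, so \eqref{harnack} gives i). Suppose that $\rho_K(p_j)\leq\tau$ and $p_j\to x\in\partial\Omega$. Applying \eqref{harnack} to the shortest rays from $K$ to $p_j$, we get $\dist_g(p_j,K)\leq CV(p_j)\to0$. Thus $x\in D$, which proves ii).

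Every point of $\Omega\setminus K$ is the image, under the optical normal exponential map of $S\cap\Omega$, of a pair $(x,t)$ with $t=\rho_K$ and with no focal point before time $t$. At such a pair the Jacobian of this map is $VJ\leq V$, by Lemma \ref{focus} and continuity. Since $|\nabla\rho_K|=1/V$ almost everywhere outside $K$, the area formula gives iii).

For iv), take a shortest ray from a point $x\in S$ to $p$, of length $r=\rho_K(p)$. Let $S'\subset K$ be a small hypersurface tangent to $S$ at $x$, with second fundamental form $A+\delta g$ there. Choose $\delta>0$ so small that $S'$ has $H\leq-\frac c2V$ at $x$. By Lemma \ref{calabi}, the parallels $S'_t$ foliate a neighborhood of $p$. By Lemma \ref{focus}, $P=S'_r$ has $H(p)\leq-\frac c2V(p)$. The nearby points behind $P$ lie on leaves $S'_t$ with $t<r$, where $\rho_K\leq t$.
\end{proof}

\subsection{The flow of a stationary varifold}

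We refer to \cite{Si} for varifolds. We use two maximum principles for a stationary integral $(n-1)$-varifold with support $Z$, taken from \cite[Theorems 1 and 4]{Wh}.
\begin{enumerate}
\item[(M1)] If, near $z\in Z$, the set $Z$ lies weakly behind a smooth oriented hypersurface through $z$, then that hypersurface has $H(z)\leq0$.
\item[(M2)] If $Z$ lies weakly on one side of a connected, properly embedded, separating minimal hypersurface $\si$, then $Z\setminus\si$ is closed.
\end{enumerate}

\begin{prop}\label{half}
Suppose that $(\Omega,\tg)$ is complete. Then every non-zero stationary integral $(n-1)$-varifold $T$ in $(\Omega,g)$ satisfies $\|T\|(\Omega)\geq\frac12|\partial\Omega|$.
\end{prop}

\begin{proof}
We may assume $\|T\|(\Omega)<\infty$. Let $Z\subset\Omega$ be the support of $T$. By the monotonicity formula the density is at least one on $Z$. So $Z$ is $\boH^{n-1}$-rectifiable, $|Z|\leq\|T\|(\Omega)$, and $T$ has an approximate tangent plane at $\boH^{n-1}$-almost every point of $Z$.

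The optical distance $\rho$ to $Z$ is locally semiconcave on $\Omega\setminus Z$, see \cite{MMe}. By Alexandrov's theorem \cite[Theorem 14.1]{Vi}, there is a set $\mathcal G$ of full measure in $\Omega\setminus Z$ at whose points $\rho$ has a second order expansion, and $d\rho|_{\mathcal G}$ is differentiable with the same Hessian. Each $p\in\mathcal G$ is joined to $Z$ by a unique shortest ray. Its foot $\pi(p)=\widetilde{\exp}_p(-\rho\tilde\nabla\rho)$ is a differentiable function of $p\in\mathcal G$.

\medskip\noindent
{\bf Step 1: At each $p\in\mathcal G$, the restriction of $d\pi$ to $\ker d\rho$ has Jacobian at least one.}
\smallskip

Let $\gamma:[0,r]\to\Omega$ be the shortest ray from $z=\pi(p)$ to $p$, and let $\mathcal A$ be the optical Hessian of $\rho$ at $p$. It annihilates $\gamma'(r)$, since $|d\rho|_{\tg}=1$. In optical normal coordinates $(y,h)\in\re^{n-1}\times\re$ at $p$, with $\partial_h=\gamma'(r)$, we have
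$$\rho=r+h+\tfrac12\mathcal A(y,y)+o(|y|^2+h^2).$$
For $\varepsilon>0$, let $P_\varepsilon$ be a piece of the graph $h=-\frac12\mathcal A(y,y)+\varepsilon|y|^2$ around $p$, so small that $\rho\geq r$ on $P_\varepsilon$.

The reversed ray is a shortest curve from $P_{\varepsilon/2}$ to $z$. By Lemma \ref{calabi} it contains no focal point of $P_\varepsilon$. So the backward parallel $P'$ of $P_\varepsilon$ at optical distance $r$ is smooth near $z$; we orient it by $\gamma'(0)$. The points near $z$ which are strictly in front of $P'$ are at optical distance less than $r$ from $P_\varepsilon$, and hence are not in $Z$. By (M1), $P'$ has $H(z)\leq0$.

By Lemma \ref{focus}, the map $P'\to P_\varepsilon$ has Jacobian at most one at $z$, so its inverse has Jacobian at least one at $p$. The differential of this inverse sends $v\in\ker d\rho$ to $\zeta(0)$, where $\zeta$ is the optical Jacobi field with $\zeta(r)=v$ and $\zeta'(r)=\mathcal Av-2\varepsilon v$. As $\varepsilon\to0$ this tends to $d\pi(v)$.

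\medskip\noindent
{\bf Step 2: For every $a>0$ we have $\int_{\{a<\rho<a+1\}}|\nabla\rho|\leq2|Z|$.}
\smallskip

Consider $\Psi=(\pi,\rho):\mathcal G\to Z\times\re\subset(\Omega\times\re,g+dt^2)$. By Step 1 its Jacobian is at least $|\nabla\rho|$. The area formula applies to $\Psi$, because $\mathcal G$ is a countable union of measurable sets on which $\Psi$ is Lipschitz \cite[3.1.8]{Fe}.

Suppose that $T$ has an approximate tangent plane at $z$, and let $\gamma$ be a shortest ray from $Z$ which starts at $z$. For small $\delta$, the open optical ball of radius $\delta$ about $\gamma(\delta)$ misses $Z$ and has smooth boundary through $z$. So the tangent plane lies in a half-space bounded by $\gamma'(0)^\perp$, and thus equals $\gamma'(0)^\perp$. There are at most two such directions $\gamma'(0)$, and therefore each $(z,t)$ has at most two preimages. Since $Z$ is rectifiable, $\boH^n$ is the product measure on $Z\times\re$ \cite[3.2.23]{Fe}, and the estimate follows.

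\medskip\noindent
{\bf Step 3: For almost every $x\in\partial\Omega$ we have $\limsup_{s\to0}\rho(x_s)=\infty$.}
\smallskip

Regard $\|T\|$ as a finite measure on $\overline\Omega$ which vanishes on $\partial\Omega$. By \cite[Theorem 2.56]{AFP},
\begin{equation}\label{density}
\|T\|(B_s(x))=o(s^{n-1})\quad\text{for $\boH^{n-1}$-almost every }x\in\partial\Omega .
\end{equation}
Suppose that $\rho(x_s)$ stays bounded as $s\to0$. In a compact neighborhood of $x$, the function $V$ is comparable to the distance to $\partial\Omega$. By \eqref{harnack}, for small $s$ a shortest ray from $x_s$ to $Z$ cannot leave this neighborhood, and it ends at a point $z_s\in Z$ with
$$\dist_g(z_s,x)\leq Cs,\qquad \dist_g(z_s,\partial\Omega)\geq s/C .$$
The monotonicity formula gives $\|T\|(B_{s/C}(z_s))\geq c's^{n-1}$, with $c'>0$ independent of $s$. So \eqref{density} fails at $x$.

\smallskip
The proposition follows from Steps 2 and 3 and Lemma \ref{cover}.
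\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem A]
(1) Let $D\subset\partial\Omega$ be an unstable domain, and let $K$ be a lens over it. By Proposition \ref{lens} ii), $\rho_K(x_s)\to\infty$ for every $x\in\partial\Omega\setminus D$. Lemma \ref{cover}, Proposition \ref{lens} iii) and \eqref{top} give
\begin{equation}\label{more}
|\partial\Omega\setminus D|\leq|S|<|D| .
\end{equation}
Hence $|\partial\Omega|<2|D|<\infty$, and any two unstable domains intersect. So the components other than $\si$ are stable, and $\si$ has index one by Lemma \ref{nodal}.

(2) Fix a lens $K$ over a domain of $\si$. Suppose that a compact component $\Gamma\neq\si$ has first eigenvalue $\mu\leq0$, with eigenfunction $\psi>0$. Let $\Gamma_s$ be the normal graph of $s\psi$, oriented away from $\Gamma$. On $\Gamma_s$ we have $H=s\mu\psi+O(s^2)$, and $V$ is comparable to $s$. Fix $s>0$ so small that $H<\frac c2V$ on $\Gamma_s$, and that the closed collar between $\Gamma$ and $\Gamma_s$ misses $K$.

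Let $p$ minimize $\rho_K$ on $\Gamma_s$. Any curve in $\Omega$ from $K$ to the collar meets $\Gamma_s$, so $\rho_K\geq\rho_K(p)$ on the collar. Near $p$, the collar therefore lies weakly in front of the hypersurface $P$ of Proposition \ref{lens} iv). Comparing mean curvatures at $p$ gives $-H_{\Gamma_s}\leq H_P\leq-\frac c2V$, a contradiction.

Now let $\si$ be compact, and suppose that $L\psi=0$ on $\si$ with $\psi\neq0$. As $\si$ is unstable, $\psi$ changes sign. Let $O$ be an open neighborhood of $\{\psi\geq0\}$ in $\si$. We have $\mathcal B(\psi_+)=0$. If $\mathcal B$ were non-negative on $H_0^1(O)$, then $\psi_+$ would solve $L\psi_+=0$ in $O$, and hence in $\si$, against the strong maximum principle. So $O$ contains an unstable domain. By (1), and since $O$ is arbitrary, $|\{\psi\geq0\}|\geq\frac12|\partial\Omega|$. The same holds for $-\psi$. The nodal set of $\psi$ has measure zero, so $|\si|\geq|\partial\Omega|$, that is, $\si=\partial\Omega$.

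(3) This follows from Proposition \ref{lens} i) and Proposition \ref{half}.
\end{proof}

For a measurable set $U$, possibly of infinite volume, let $\Per(U;\Omega)$ denote its perimeter in the open set $\Omega$. When it is finite, the trace of the characteristic function of $U\cap\Omega$ is the characteristic function of a set $\Tr U\subset\partial\Omega$; see \cite{AFP}.

\begin{coro}\label{trace}
Under the assumptions of Theorem A, every set $U\subset\Omega$ of finite perimeter satisfies
$$\Per(U;\Omega)\geq\min\bigl\{|\Tr U|,\,|\partial\Omega\setminus\Tr U|\bigr\}.$$
\end{coro}

\begin{proof}
Let $F=\Tr U$ and consider $\mathcal F(U')=\Per(U';\Omega)+|F\triangle\Tr U'|$. Up to the constant $|F|$, this is the functional of Lemma \ref{lsc} with $\beta=-1$ on $F$ and $\beta=1$ elsewhere. By that lemma and compactness in $L^1_{loc}$, it has a minimizer $U_0$. We have $\Per(U;\Omega)=\mathcal F(U)\geq\mathcal F(U_0)$.

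If $\Per(U_0;\Omega)=0$, then $U_0$ is $\emptyset$ or $\Omega$ up to a null set, and $\mathcal F(U_0)$ equals $|F|$ or $|\partial\Omega\setminus F|$. Otherwise the reduced boundary of $U_0$ defines a non-zero integral varifold in $\Omega$. It is stationary, because compactly supported deformations do not change the trace. By Theorem A(3), $\mathcal F(U_0)\geq\frac12|\partial\Omega|\geq\min\{|F|,|\partial\Omega\setminus F|\}$.
\end{proof}

\section{Min-max characterization of unstable horizons}\label{MM}

\subsection{Sweepouts and width}

Let $\si$ be a horizon which bounds the regions $\Omega_1$ and $\Omega_2$. Recall that $\Omega_\si=\Omega_1\cup\si\cup\Omega_2$ and $\Gamma_i=\partial\Omega_i\setminus\si$. For a set $U\subset\Omega_\si$ of finite perimeter, let $\Tr_iU\subset\partial\Omega_i$ be the trace of $U\cap\Omega_i$. Then (see \cite[Chapter 3]{AFP})
\begin{equation}\label{split}
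\Per(U;\Omega_\si)=\Per(U;\Omega_1)+\Per(U;\Omega_2)+\bigl|\si\cap(\Tr_1U\triangle\Tr_2U)\bigr| .
\end{equation}
The \emph{slice} determined by $U$ is the mod $2$ cycle $\Gamma_1+\partial U$ in the manifold obtained by gluing $\overline\Omega_1$ to $\overline\Omega_2$ along $\si$. Its area is
$$\mathbf A(U)=\Per(U;\Omega_\si)+|\Gamma_1\setminus\Tr_1U|+|\Gamma_2\cap\Tr_2U| .$$
The sets $\emptyset$, $\Omega_1$ and $\Omega_\si$ determine the slices $\Gamma_1$, $\si$ and $\Gamma_2$.

\begin{definition}
A sweepout of $\Omega_\si$ is a family $\{U_t\}_{t\in[-1,1]}$ of sets of finite perimeter, continuous in $L^1_{loc}$, with $U_{-1}=\emptyset$ and $U_1=\Omega_\si$. The width of $\Omega_\si$ is
$$W(\Omega_\si)=\inf_{\{U_t\}}\ \sup_{t}\ \mathbf A(U_t).$$
\end{definition}

This is the one-parameter problem of Almgren and Pitts \cite{P}, written in terms of sets of finite perimeter; compare \cite{Zh,MR}.

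\subsection{Proofs of Theorems B and C}

The index statement in Theorem B is contained in Theorem A(1). The rest follows from the next result.

\begin{theo}\label{minmax}
Let $\si$ be an unstable horizon of a complete sub-static system.
\begin{enumerate}
\item There is a sweepout of $\Omega_\si$ with $U_0=\Omega_1$ and $\sup_{|t|\geq\delta}\mathbf A(U_t)<|\si|$ for every $\delta\in(0,1]$.
\item Every sweepout of $\Omega_\si$ satisfies $\sup_t\Per(U_t;\Omega_\si)\geq|\si|$.
\end{enumerate}
In particular $W(\Omega_\si)=|\si|$. The same value is obtained for the free boundary problem, in which $\mathbf A$ is replaced by $\Per(\cdot\,;\Omega_\si)$.
\end{theo}

\begin{proof}
{\bf Step 1: Construction of the optimal sweepout.}
\smallskip

Fix an unstable domain $D\subset\si$ and $i\in\{1,2\}$. Let $K\subset\overline\Omega_i$ be a lens over $D$, with top $S$. We define an increasing family $\{F^i_t\}_{t\in[0,1]}$ of subsets of $\Omega_i$, starting at $F_0^i=\emptyset$. For $0<t\leq\frac12$ it runs through the regions between $D$ and $D_s$, $0<s\leq\varepsilon$. For $\frac12\leq t<1$ it runs through the sets $\{\rho_K\leq\tau\}$, $0\leq\tau<\infty$. Finally, $F^i_1=\Omega_i$. Positive level sets of $\rho_K$ have zero volume, so the family is continuous in $L^1_{loc}$.

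For $0<t<1$ the trace of $F^i_t$ is $D$, by Proposition \ref{lens} ii). In the first stage the perimeter in $\Omega_i$ is $|D_s|$, which decreases strictly from $|D|$ to $|S|$. In the second stage it is at most $|S|$. Indeed, the characteristic function of $\{\rho_K\leq\tau\}$ is the limit, as $j\to\infty$, of the functions $\min\{1,(1-j(\rho_K-\tau))_+\}$, whose total variation is at most $|S|$ by Proposition \ref{lens} iii).

Up to null sets, put $U_t=\Omega_1\setminus F^1_{-t}$ for $t\leq0$, and $U_t=\Omega_1\cup F^2_t$ for $t\geq0$. For $0<|t|<1$, formula \eqref{split} gives, with the corresponding $i$,
$$\mathbf A(U_t)=|\si|-|D|+\Per(F^i_{|t|};\Omega_i).$$
At the endpoints the area is $|\Gamma_i|$, which is less than $|\si|$ by \eqref{more}. This proves (1).

\medskip\noindent
{\bf Step 2: A set with perimeter less than $|\si|$ has a sign.}
\smallskip

For a set $U$ of finite perimeter put
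$$p_i(U)=\Per(U;\Omega_i),\qquad b_i(U)=|\si\cap\Tr_iU|-\tfrac12|\si| .$$
Corollary \ref{trace} gives $p_i\geq\min\{|\si\cap\Tr_iU|,|\si\setminus\Tr_iU|\}$, that is,
\begin{equation}\label{key}
p_i+|b_i|\geq\tfrac12|\si| .
\end{equation}
By \eqref{split} and \eqref{key},
$$\Per(U;\Omega_\si)\geq p_1+p_2+|b_1-b_2|\geq|\si|-|b_1|-|b_2|+|b_1-b_2| .$$
So, if $\Per(U;\Omega_\si)<|\si|$, then $b_1$ and $b_2$ are both positive or both negative. We call $U$ positive or negative accordingly.

\medskip\noindent
{\bf Step 3: The sign cannot change below the level $|\si|$.}
\smallskip

Suppose that a sweepout has $\sup_t\Per(U_t;\Omega_\si)<|\si|$. Then $U_{-1}$ is negative and $U_1$ is positive. As $[-1,1]$ is connected, there are $\sigma\in\{\pm1\}$ and $t_j\to t$ such that every $U_{t_j}$ has sign $\sigma$, while $U_t$ has sign $-\sigma$.

The traces need not depend continuously on $t$. However, the functionals $p_i-\sigma b_i$ are lower semicontinuous, by Lemma \ref{lsc}. Together with \eqref{key}, this gives
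\begin{align*}
\liminf_jp_i(U_{t_j})&\geq\liminf_j\,(p_i-\sigma b_i)(U_{t_j})\geq(p_i-\sigma b_i)(U_t)\\
&=(p_i+|b_i|)(U_t)\geq\tfrac12|\si| .
\end{align*}
Adding over $i=1,2$ yields $\liminf_j\Per(U_{t_j};\Omega_\si)\geq|\si|$. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Z\not\subset\si$ be the support of a stationary integral varifold $T$ in $\Omega_\si$. We may assume that $Z'=Z\cap\Omega_1$ is non-empty. We claim that $Z$ also meets $\Omega_2$.

If not, then $Z'$ is closed in $\Omega_\si$ by (M2). Choose a lens $K\subset\overline\Omega_1$ over an unstable domain of $\si$, thin enough to miss $Z'$. By Proposition \ref{lens} ii), the sets $Z'\cap\{\rho_K\leq\tau\}$ are compact, so $\rho_K|_{Z'}$ attains its minimum at some point $p$. Near $p$, the set $Z'$ lies weakly in front of the hypersurface $P$ of Proposition \ref{lens} iv), which has $H(p)<0$. Reversing the orientation of $P$, we contradict (M1). This proves the claim.

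The restrictions of $T$ to $\Omega_1$ and $\Omega_2$ are thus non-zero and stationary. By Theorem A(3),
$$\|T\|(\Omega_\si)\geq\tfrac12|\partial\Omega_1|+\tfrac12|\partial\Omega_2|=|\si|+\tfrac12\bigl(|\Gamma_1|+|\Gamma_2|\bigr).$$
The last assertion follows because, by the constancy theorem, a stationary integral varifold supported in $\si$ is an integer multiple of $\si$.
\end{proof}

\section{The index of a bifurcate Killing horizon}\label{killing}

We work in the setting of Theorem E. Let $M\supset\si$ be the Cauchy hypersurface, $u$ its future unit normal, and $\nu$ a unit normal of $\si$ in $M$. Let $\xi$ be the Killing field, $\Phi_t$ its flow, $\overline\nabla$ the connection of $\mathfrak g$, and $G$ the Einstein tensor.

At each point of $\si$, the skew endomorphism $\overline\nabla\xi$ is non-zero and annihilates $T\si$. Replacing $\xi$ by $-\xi$ if necessary, we get $\overline\nabla_\nu\xi=\kappa u$ with $\kappa>0$. So $\Phi_t$ fixes $\si$ and multiplies $u\pm\nu$ by $e^{\pm\kappa t}$. It follows that both null second fundamental forms of $\si$ vanish, and that $G(u\pm\nu,u\pm\nu)=0$. In particular $G(u,\nu)=0$.

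For a hypersurface of $M$ with unit normal $\nu$, let $\theta_\pm$ be its expansion along the null vector $\nu\pm u$. Thus $\theta_+$ refers to the future and $\theta_-$ to the past. Under a variation of $\si$ with velocity $f\nu$, the derivative of $\theta_\pm$ is (see \cite{AMS,GS})
\begin{equation}\label{mots}
\mathcal L_\pm f=-\Delta_\si f\pm2\langle X,\nabla f\rangle+\bigl(w\pm\diver_\si X-|X|^2\bigr)f .
\end{equation}
Here $w=\frac12R_\si-G(u,u)$, and $X$ is the tangent field dual to $\mathfrak g(\overline\nabla u,\nu)$. With our sign convention, the \emph{symmetrized stability operator} is $L_{\rm sym}=\Delta_\si-w$.

\begin{proof}[Proof of Theorem E]
Suppose that $L_{\rm sym}$ has index at least two. By Lemma \ref{nodal}, there are disjoint domains $D_+,D_-\subset\si$ which are unstable for $L_{\rm sym}$.

\medskip\noindent
{\bf Step 1: There are disjoint lenses $K_\pm\subset M$ over $D_\pm$ whose tops $S_\pm$ have $\theta_\pm<0$.}
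\smallskip

Let $\lambda$ be the principal Dirichlet eigenvalue of $\mathcal L_\pm$ on $D_\pm$, so that $\mathcal L_\pm\phi=\lambda\phi$ with $\phi>0$ in the interior. As in \cite{GS}, the field $X'=\pm X-\nabla\log\phi$ satisfies $\lambda=\diver_\si X'-|X'|^2+w$. Multiplying by $\psi^2$ and integrating by parts gives
$$\lambda\int\psi^2\leq\int\bigl(|\nabla\psi|^2+w\psi^2\bigr)$$
for every $\psi$ with compact support in the interior of $D_\pm$. Hence $\lambda<0$. As in \eqref{strict}, $\mathcal L_\pm(\phi+\delta\phi^2)<0$ on all of $D_\pm$ for small $\delta>0$. The graphs in $M$ of small multiples of this function, on the side of $\nu$, give arbitrarily thin lenses with the required property.

\medskip\noindent
{\bf Step 2: There is a least $t_0\geq0$ such that $K'=\Phi_{t_0}(K_-)$ meets $J^+(K_+)$, and $t_0>0$.}
\smallskip

Let $C\subset\si$ be a domain containing $D_+\cup D_-$. Along the normal geodesics $x_s$ of $\si$ in $M$ we have $\xi=\kappa su+O(s^2)$. So, for small $s_0$, the field $\xi$ is future timelike on the connected set $O=\{x_s;\,x\in C,\ 0<s<s_0\}$. We take the lenses so thin that $K_\pm\setminus\si\subset O$.

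Let $\alpha:[0,1]\to O$ be a smooth path from $K_+$ to $K_-$. The curve $\tau\mapsto\Phi_{t\tau}(\alpha(\tau))$ has velocity $d\Phi_{t\tau}(t\xi+\alpha')$, which is future timelike for large $t$. Thus $\Phi_t(K_-)$ meets $J^+(K_+)$ for large $t$. By global hyperbolicity $J^+(K_+)$ is closed, so $t_0$ exists. It is positive because $M$ is acausal and the lenses are disjoint.

\medskip\noindent
{\bf Step 3: The first contact violates the NEC.}
\smallskip

Take $x\in K_+$ and $y\in K_-$ with $y'=\Phi_{t_0}(y)\in J^+(x)$. If $x$ or $y$ were in $\si$, it would be fixed by the flow, and we would get $y\in J^+(x)$, which is impossible. So $x,y\in O$. The orbit of $y$ is timelike, whence $y'\notin M$ and $y'\neq x$.

By the minimality of $t_0$, no future timelike curve runs from $K_+$ to $K'$. The standard variational arguments \cite[Chapter 10]{ON} then give the following facts about a causal curve $\gamma$ from $x$ to $y'$. It is a null geodesic. It leaves $K_+$ at a point of $S_+$, in the direction $\nu+u$. Run backwards, it leaves $K'$ at a point of $\Phi_{t_0}(S_-)$, in the direction $d\Phi_{t_0}(\nu-u)$. Neither of these two surfaces has a focal point in the interior of $\gamma$.

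Near an interior point $p$ of $\gamma$, the two null normal congruences therefore form smooth null hypersurfaces $\mathcal N_+\subset J^+(K_+)$ and $\mathcal N_-\subset J^-(K')$. Both contain $\gamma$, so they are tangent at $p$. No point of $\mathcal N_-$ is in the chronological future of $\mathcal N_+$, so $\mathcal N_+$ lies to the future side of $\mathcal N_-$. Hence, at $p$, the expansion of $\mathcal N_+$ along $\gamma'$ is at least that of $\mathcal N_-$; see \cite{G2}. But Step 1, the NEC and Raychaudhuri's equation show that the first is negative and the second is positive. This is a contradiction.
\end{proof}

\begin{rem}\label{slices}
Since $H=\frac12(\theta_++\theta_-)$, formula \eqref{mots} shows that the Jacobi operator of $\si$ in $M$ is $L_{\rm sym}+|X|^2$. So the symmetrized index is at most the Morse index. Tilting $M$ along $\si$ leaves $L_{\rm sym}$ unchanged, and adds to $X$ the gradient of the hyperbolic angle of tilt. A rapidly oscillating tilt makes the Morse index as large as we wish. Theorem B therefore cannot hold in arbitrary slices through $\si$.
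\end{rem}

\appendix

\section{Semicontinuity of the perimeter with a boundary term}

The following fact is classical for bounded Euclidean domains; see for instance \cite{Mo}. We include a proof because our regions need not be compact.

\begin{lemma}\label{lsc}
Let $\Omega$ be a region with $|\partial\Omega|<\infty$, and let $\beta:\partial\Omega\to[-1,1]$ be measurable. On sets of finite perimeter, the functional
$$\mathcal F_\beta(U)=\Per(U;\Omega)+\int_{\Tr U}\beta$$
is lower semicontinuous for convergence in $L^1_{loc}$.
\end{lemma}

\begin{proof}
Let $U_j\to U$. We may assume that $\Per(U_j;\Omega)\leq N$ for all $j$. Fix $\varepsilon\in(0,1)$ and a compact set $C\subset\partial\Omega$ with $|\partial\Omega\setminus C|<\varepsilon$. For small $\delta$, the set $C_\delta=\{x_s;\,x\in C,\ 0<s\leq\delta\}$ is closed in $\Omega$, and $\Per(U;C_\delta)<\varepsilon$. Integrating along the normal segments we also get, for small $\delta$ and every function $v$ of bounded variation,
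$$\int_C|v|\leq(1+\varepsilon)|Dv|(C_\delta)+\frac2\delta\int_{C_\delta}|v| ,$$
where the trace of $v$ is used on the left. Applying this to the difference of the characteristic functions of $U_j$ and $U$ gives
$$|\Tr U_j\triangle\Tr U|\leq\Per(U_j;C_\delta)+(N+3)\varepsilon+o(1).$$
Therefore
$$\mathcal F_\beta(U_j)\geq\Per(U_j;\Omega\setminus C_\delta)+\int_{\Tr U}\beta-(N+3)\varepsilon-o(1).$$
The perimeter is lower semicontinuous in the open set $\Omega\setminus C_\delta$. Hence $\liminf_j\mathcal F_\beta(U_j)\geq\mathcal F_\beta(U)-(N+4)\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\end{document}
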